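\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cvar}{\mathrm{CVaR}_\delta}
\newcommand{\dcr}{\delta\text{-}\mathrm{CR}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\alg}{\mathrm{Alg}}

\title{Risk-Sensitive Metrical Task Systems and Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the price of risk aversion in metrical task systems (MTS) and paging. Performance is measured by the $\cvar$-competitive ratio ($\dcr$) of Christianson, Sun, Low, and Wierman, which compares the mean of an algorithm's worst $(1-\delta)$-fraction of outcomes with the offline optimum. With $L=\log\frac1{1-\delta}$, we prove that the optimal $\dcr$ for MTS on $n$ points, in the worst case over the metric, is
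\[
\Theta\left(\min\left\{n,\ \frac{\log^2 n+L}{\log(e+L/\log^2 n)}\right\}\right)
\]
for all $n$ and $\delta$. A single algorithm attains this bound for all $\delta$ at once. In particular, it is $O(\log^2 n)$-competitive with probability $1-n^{-\log n}$ on every input, with no additive constant. The upper bound follows from a black-box reduction that gives any competitive MTS algorithm a Poisson tail. For paging with cache size $k$, we give one algorithm that is exactly optimal for every nondecreasing convex penalty on the competitive ratio. Its worst-case cost distribution is the number of cycles of a random permutation of $k$ elements. This determines the optimal $\dcr$ up to a factor $1+o(1)$, uniformly in $\delta$, and places the phase transition to determinism exactly at $\delta=1-1/k!$. For $k$-server on general metrics, we determine the optimal $\dcr$ up to a factor $O(\log^2k)$.
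\end{abstract}

\section{Introduction}

In the central problems of competitive analysis, randomization gives an exponential improvement. It lowers the competitive ratio of paging from $k$ to $H_k\approx\log k$ \cite{ST,FKL,MS}, that of metrical task systems (MTS) from $2n-1$ to $O(\log^2n)$ \cite{BLS,BCLL}, and that of $k$-server from $k$ to $O(\log^2k)$ \cite{CKZ,OAI}. These guarantees concern the expected cost. An offline algorithm can be rerun to turn such a guarantee into one that almost always holds, but an online algorithm gets a single attempt.

Christianson, Sun, Low, and Wierman \cite{CSLW} proposed measuring this risk by replacing the expected cost with its conditional value-at-risk. The resulting ratio, the $\dcr$, is the randomized ratio at $\delta=0$ and the deterministic ratio at $\delta=1$. They studied ski rental and one-max search, and found that the benefit of randomization can disappear under moderate risk aversion. In one-max search it is gone at $\delta=\frac12$. They asked what happens in richer problems such as MTS, and under other risk measures.

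We answer these questions for MTS and paging. The immediate bound on the $\dcr$ of a $c$-competitive algorithm is $c/(1-\delta)$, which for MTS falls behind the deterministic algorithm when $1-\delta$ is about $(\log^2n)/n$. We show that the true price is additive, and is slightly less than logarithmic in $1/(1-\delta)$.

\subsection{Contributions}

Our bounds are stated in terms of
\[
L=\log\frac1{1-\delta}\qquad\text{and}\qquad \Psi(c,L)=\frac{c+L}{\log(e+L/c)}.
\]
For $c\ge1$, $\Psi(c,L)$ is the order of the $\cvar$ of a Poisson variable with mean $c$.

\medskip\noindent\textbf{(1) Optimal Risk-Sensitive Algorithms} The optimal $\dcr$ for MTS on $n$ points is $\Theta(\min\{n,\Psi(\log^2n,L)\})$ in the worst case over the metric (Theorem~\ref{thm:mts}). On each individual metric, a $c$-competitive algorithm can be converted into one whose $\dcr$ is $O(\Psi(c,L))$ for all $\delta$ simultaneously (Theorem~\ref{thm:reduction}). For paging we identify the optimal cost distribution exactly (Theorem~\ref{thm:paging} and Corollary~\ref{cor:paging}). For task systems with arbitrary restrictions on the input, the optimal conversion gives $\Theta(c\,\Psi(1,L))$. This yields a bound for $k$-server that is tight up to a factor $O(\log^2k)$ (Theorem~\ref{thm:server}); we do not close that gap.

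\medskip\noindent\textbf{(2) Techniques} Our MTS algorithm confines a given algorithm to a ball of radius $O(\opt)$ and redraws its random seed whenever it has spent $\Theta(\opt)$. The number of redraws has a Poisson tail. The lower bound reverses this argument: a space that is hard in expectation must be hard with constant probability, and copies of that space force a matching tail. For paging, we split the cost among at most $\opt$ ``tokens'' with independent random priorities, and show that each token counts the records of a random permutation.

\medskip\noindent\textbf{(3) Insights} In MTS, risk aversion costs only a constant factor down to tail probabilities $e^{-c}$. The larger the expected ratio, the more reliably it can be attained. On worst-case metrics, randomization keeps an asymptotic advantage until $1-\delta=n^{-\Theta(n)}$. There is also essentially no trade-off between risk levels, since one algorithm serves all of them. The same algorithm tolerates an adversary with partial knowledge of its random bits (Corollary~\ref{cor:leak}).

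\subsection{Related Work}

\paragraph{Risk-aware online algorithms}
Besides \cite{CSLW}, tail constraints on the competitive ratio have been studied for ski rental \cite{DILMV}, two-slope ski rental \cite{CD}, and online bidding \cite{KKLL}. We know of no earlier nontrivial bounds on the $\dcr$ of MTS, paging, or $k$-server.

\paragraph{High-probability guarantees and restarts}
The closest work is by Komm, Kr\'alovi\v{c}, Kr\'alovi\v{c}, and M\"omke \cite{KKKM}. For a class of problems including finite MTS, they convert an expected ratio $c$ into a ratio $(1+\epsilon)c$ that holds with probability tending to one as $\opt\to\infty$, up to an additive constant. That guarantee does not control inputs whose optimum is comparable to the diameter, and such inputs give our lower bounds. We borrow their idea of intervening when a cost budget runs out and applying Markov's inequality. Related restart schemes appear in \cite{LSZ,AT}. A restart in \cite{KKKM} begins a new run, and their analysis charges it $c$ times the diameter. We instead switch to another run on the \emph{whole} input, which costs only the distance moved. This is what makes the price of risk additive.

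\paragraph{Task systems and paging}
We use the known bounds on expected cost as black boxes; they are stated in Section~\ref{sec:problems}. Joining hard spaces at a common distance is a classical device for lower bounds \cite{BKRS}. Several $H_k$-competitive paging algorithms are known \cite{MS,ACN,BMN}, with analyses of their expected cost. Our algorithm is related to the layer description of paging work functions \cite{KP00}, the random priorities of \cite{BMN}, and the eviction chains of \cite{LV}. The new ingredient is a separate priority order for each chain, with conflicts resolved by age. Our paging lower bound refines the random elimination argument of \cite{BLS,FKL}.

\subsection{Notation}
Logarithms are natural, $[x]^+=\max\{x,0\}$, and $H_k=\sum_{i=1}^k1/i$. Constants in asymptotic notation are absolute. At $\delta=1$ we set $L=\Psi(c,L)=\infty$. The function $\Psi$ is nondecreasing in both arguments and satisfies $\Psi(c,L)\ge c$. Multiplying $c$ by a constant changes it by at most a constant factor.

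\section{Background \& Preliminaries}\label{sec:background}

\subsection{The Conditional Value-at-Risk}

For a random cost $X\ge0$ and $\delta<1$, the conditional value-at-risk is the mean of the worst $(1-\delta)$-fraction of outcomes. Equivalently \cite{RU},
\[
\cvar[X]=\min_{a\in\mathbb R}\Big\{a+\frac{\E[X-a]^+}{1-\delta}\Big\}=\max\{\E[wX]:0\le w\le e^L,\ \E w=1\}.
\]
At $\delta=1$ it is the essential supremum. It is subadditive, is nondecreasing in $\delta$ and under stochastic dominance, and is at least $\E X$. For $\delta<1$, we have $\cvar[X]\ge a$ whenever $\Prob(X\ge a)\ge1-\delta$. Jensen's inequality gives $s\,\cvar[X]\le L+\log\E e^{sX}$ for $s>0$. Taking $s=\log(e+L/c)$, we obtain for $c\ge1$ that
\begin{equation}\label{eq:mgf}
\log\E e^{sX}\le s+ce^s\ \text{ for all }s>0\quad\Longrightarrow\quad\cvar[X]\le1+e\,\Psi(c,L)\le4\Psi(c,L).
\end{equation}

\subsection{Online Algorithms and Competitive Analysis}

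A randomized algorithm is a deterministic online algorithm with access to a random \emph{seed}. Inputs are finite and, except in Corollary~\ref{cor:leak}, are chosen without seeing the seed. An algorithm is \emph{$c$-competitive} if $\E[\alg(\sigma)]\le c\,\opt(\sigma)$ for every input $\sigma$. It is \emph{asymptotically} $c$-competitive if this holds up to an additive constant independent of $\sigma$.

\begin{definition}[$\cvar$-competitive ratio \cite{CSLW}]
The $\dcr$ of an algorithm is the least $\alpha\in[0,\infty]$ such that $\cvar[\alg(\sigma)]\le\alpha\,\opt(\sigma)$ for all $\sigma$.
\end{definition}

An algorithm with $\dcr$ $\alpha$ pays more than $\alpha\,\opt(\sigma)$ with probability at most $1-\delta$.

\subsection{Online Problems Studied}\label{sec:problems}

\paragraph{Task systems}
Let $(M,d)$ be a metric space with initial state $x_0$. A \emph{task} is a function $\ell:M\to[0,\infty]$ that is finite somewhere. At step $t$ the algorithm sees $\ell_t$, picks $x_t$, and pays $d(x_{t-1},x_t)+\ell_t(x_t)$. A \emph{task system} consists of $(M,d,x_0)$ and a set of allowed inputs that is closed under taking prefixes. We write $\opt_t$ for the optimal cost of the first $t$ tasks; it is nondecreasing and can be computed online.

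A task system is \emph{hereditary} if $M$ is finite and allowed inputs remain allowed when values of tasks are raised to $\infty$, each task staying finite somewhere. One example is \emph{MTS}, where $M$ is finite and all inputs are allowed. Another is chasing sets of size at most $w$ in a finite space, where each task is $0$ on such a set and $\infty$ elsewhere.

MTS on any $n$-point space has a deterministic algorithm with asymptotic ratio $2n-1$ \cite{BLS} and a randomized one with asymptotic ratio $O(\log^2n)$ \cite{BCLL}.\footnote{Infinite values cause no difficulty. Replace $\ell$ by the finite task $\min_y\{\ell(y)+2d(\cdot,y)\}\le\ell$, and serve at the minimizing $y$. By the triangle inequality, this costs no more than the simulated algorithm pays.} For every $n$, there is an $n$-point space on which every randomized algorithm has asymptotic ratio $\Omega(\log^2n)$ \cite{BCR23}. The following two tools are standard in spirit (compare \cite{EFKR,FRR}), and are proved in Appendix~\ref{app:background}.

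\begin{lemma}\label{lem:tools}
\begin{enumerate}[(i)]
\item For MTS or set chasing on a finite space, an asymptotically $c$-competitive algorithm yields a $(2c+2)$-competitive one, which is deterministic if the original is.
\item For any two algorithms $A_1,A_2$ for a task system, there is an algorithm that pays at most $16\min\{A_1(\sigma),A_2(\sigma)\}$ on every input and for all seeds.
\end{enumerate}
\end{lemma}

\paragraph{$k$-Server}
Here $k\ge2$ servers start at distinct points of a metric space and must be moved to cover each requested point. This is a task system on configurations with the matching distance, and it is not hereditary. A simulation that moves only one server per request, and only when needed, does not increase the cost on any run \cite{MMS}. On every metric there is a deterministic $(4k-2)$-competitive algorithm \cite{KP95,EFKR} and, by the recent preprint \cite{OAI}, a randomized $O(\log^2k)$-competitive one. Neither needs an additive constant. Some metrics require randomized ratio $\Omega(\log^2k)$ \cite{BCR23}. We use \cite{OAI} only in Theorem~\ref{thm:server}.

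\paragraph{Paging}
Paging is $k$-server on a uniform metric. A cache of $k$ pages must contain each requested page, and loading a page costs $1$. The algorithm and the optimum start with the same full cache. By the simulation above, either may be assumed \emph{lazy}: it loads only the requested page, and only on a fault.

\section{$\cvar$-Competitive Task Systems:\\ Reductions to Expected Cost}\label{sec:reduction}

Consider the runs of an algorithm $A$ on the current input, one for each seed. When the run we are following becomes expensive, we can switch to a fresh one. Two things must be controlled: how often this happens, and how far we move each time. The next lemma handles both under suitable hypotheses.

\begin{lemma}\label{lem:resample}
Let $A$ be an algorithm for a task system, with states $x_t$, and let $\beta,\gamma>0$. Suppose that for every input and every $t$,
\begin{enumerate}[(a)]
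\item the expected cost of $A$ in the first $t$ steps is at most $\frac12\gamma\beta\,\opt_t$;
\item $d(x_0,x_t)+\ell_t(x_t)\le\beta\,\opt_t$ with probability at least $\frac12$.
\end{enumerate}
Then there is an algorithm $\alg$ that pays nothing when $\opt(\sigma)=0$, and otherwise satisfies
\[
\log\E\exp\Big(\frac{s\,\alg(\sigma)}{16\beta\,\opt(\sigma)}\Big)\le s+\gamma e^s\qquad\text{for all }s>0.
\]
\end{lemma}

The algorithm stays at $x_0$ while $\opt_t=0$. For $i\in\mathbb Z$, \emph{phase} $i$ consists of the steps with $2^{i-1}<\opt_t\le2^i$, and has budget $D=\beta2^i$. To \emph{draw} at step $t$ means to sample a fresh seed $\omega$ for $A$, conditioned on $d(x_0,x_t(\omega))+\ell_t(x_t(\omega))\le D$, and move to $x_t(\omega)$. The algorithm draws at the first step of each phase. It then follows the run with seed $\omega$ as long as that run's total cost after the drawing step is at most $D$. At the first step where this would fail, it draws again.

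We prove the lemma in Appendix~\ref{app:resample}. The key is to measure time by the expected cost of $A$. On this clock, the gaps between draws dominate independent uniform variables, so $j$ redraws occur with probability at most $\gamma^j/j!$.

Markov's inequality gives hypothesis (b) with $\beta=2c$. In a hereditary system we can do much better, by forbidding distant states until the optimum has grown. The optimal path may itself use forbidden states, but the next lemma, proved in Appendix~\ref{app:local}, shows that little is lost.

\begin{lemma}\label{lem:local}
Let $M$ be finite. Define $\ell'_t(x)=\ell_t(x)$ if $d(x_0,x)+\ell_t(x)\le4\,\opt_t$, and $\ell'_t(x)=\infty$ otherwise. For every $t$, the optimal cost of $\ell'_1,\dots,\ell'_t$ is at most $2\,\opt_t$.
\end{lemma}

Combining the two lemmas gives our reductions (Appendix~\ref{app:reduction}).

\begin{theorem}\label{thm:reduction}
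Suppose a task system has a $c$-competitive randomized algorithm, where $c\ge1$.
\begin{enumerate}[(i)]
\item If the system is hereditary, there is an algorithm whose $\dcr$ is at most $256\,\Psi(c,L)$ for all $\delta$. Whenever $\opt(\sigma)>0$, it satisfies
\[
\log\E\exp\Big(\frac{s\,\alg(\sigma)}{64\,\opt(\sigma)}\Big)\le s+ce^s\qquad\text{for all }s>0.
\]
\item In any task system, there is an algorithm whose $\dcr$ is at most $128\,c\,\Psi(1,L)$ for all $\delta$.
\end{enumerate}
\end{theorem}

For example, part (i), Lemma~\ref{lem:tools}(i), and the $O(w^2)$-competitive algorithm of \cite{BCR22} give $\dcr$ $O(\Psi(w^2,L))$ for chasing sets of size $w$, regardless of the number of points.

The $\dcr$ was presented in \cite{CSLW} as lying between the oblivious and adaptive adversaries. The moment bound in (i) also controls an adversary that actually learns something about the seed. The proof is in Appendix~\ref{app:reduction}.

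\begin{corollary}\label{cor:leak}
Let $\alg$ be as in Theorem~\ref{thm:reduction}(i). Let $\sigma$ be a random input, drawn from a countable set of inputs with positive optimum, whose mutual information with the seed of $\alg$ is at most $I$ nats. Then $\E[\alg(\sigma)/\opt(\sigma)]\le256\,\Psi(c,I)$.
\end{corollary}

\section{$\cvar$-Competitive Metrical Task Systems:\\ Optimal Algorithm and Lower Bound}\label{sec:mts}

Is the Poisson tail an artifact of resampling? Our main theorem shows that it is necessary at every risk level.

\begin{theorem}\label{thm:mts}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item On every metric space with at most $n$ points, there is an MTS algorithm whose $\dcr$ is $O(\min\{n,\Psi(\log^2n,L)\})$ for all $\delta\in[0,1]$ simultaneously.
\item For every $\delta\in[0,1]$, there is a metric space with at most $n$ points on which every MTS algorithm has $\dcr$ $\Omega(\min\{n,\Psi(\log^2n,L)\})$.
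\end{enumerate}
\end{theorem}

Thus the optimal ratio is $\Theta(\log^2n)$ for $L\le\log^2n$, is $\Theta(L/\log L)$ for $\log^3n\le L\le n\log n$, and is $\Theta(n)$ beyond that. We prove the theorem in Appendix~\ref{app:mts}.

For part (ii), the usual averaging over random inputs needs care, because a mixture of distributions can have a larger $\cvar$ than each of its components. We construct a single bad input directly, from the following building blocks.

\begin{definition}
Let $c\ge1$ be an integer. A \emph{$c$-gadget} is a finite metric space $Y$ of diameter at most $1/c$, with a base point $y_0$, that has the following property. For every randomized MTS algorithm on $Y$, with an arbitrary random initial state, there is an input such that
\begin{enumerate}[(a)]
\item some path that starts at $y_0$ and finally returns to $y_0$ serves it at cost at most $3/c$;
\item the algorithm pays at least $1$ with probability at least $\frac12$.
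\end{enumerate}
\end{definition}

A single point is a $1$-gadget, using one task of cost $1$. Any lower bound on expected cost gives further gadgets, and copies of a gadget force a heavy tail. The next two lemmas are proved in Appendices~\ref{app:gadget} and~\ref{app:amplify}.

\begin{lemma}\label{lem:gadget}
If MTS on $Y$ has no asymptotically $(2c+4)$-competitive randomized algorithm, then $Y$, rescaled to diameter $1/c$, is a $c$-gadget with any base point.
\end{lemma}

\begin{lemma}\label{lem:amplify}
Let $M$ consist of $N$ copies of a $c$-gadget, with distance $1$ between points in different copies. For every MTS algorithm on $M$, there is an input with $\opt\le4$ on which the algorithm pays at least $Nc$ with probability at least $(2N)^{-Nc}$.
\end{lemma}

The same construction shows that the product in Theorem~\ref{thm:reduction}(ii) cannot be improved for general task systems (Appendix~\ref{app:product}).

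\begin{proposition}\label{prop:product}
For all integers $c,N\ge1$, there is a task system that has a $(2c+1)$-competitive algorithm, and in which every algorithm has $\dcr$ at least $cN/2$ whenever $L\ge N\log(2N+2)$.
\end{proposition}

For $L\ge\log4$, the largest admissible $N$ is $\Theta(\Psi(1,L))$, so the lower bound is $\Omega(c\,\Psi(1,L))$.

\section{$\cvar$-Competitive Paging and $k$-Server:\\ Optimal Cost Distribution and Phase Transition}\label{sec:paging}

For paging we can avoid losing constant factors. Let $K_k$ be a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1k$. This is the law of the number of cycles of a uniformly random permutation of $k$ elements, and also of its number of left-to-right maxima. Its mean is $H_k$ and its largest value is $k$, the two classical competitive ratios. The next theorem shows that its entire distribution governs the problem.

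\begin{theorem}\label{thm:paging}
\begin{enumerate}[(i)]
\item There is a paging algorithm whose cost on every input $\sigma$ is stochastically dominated by the sum of $\opt(\sigma)$ independent copies of $K_k$.
\item There is a distribution on finitely many inputs, each with $\opt=1$, under which the cost of every paging algorithm stochastically dominates $K_k$.
\end{enumerate}
\end{theorem}

To describe the algorithm, let $r_1,r_2,\dots$ be the requests, and let $U_t$ consist of the initial cache together with $r_1,\dots,r_t$. For $1\le s\le t$, put
\[
Q_s(t)=U_{s-1}\setminus\{r_s,\dots,r_t\},
\]
and put $Q_0(t)=\emptyset$. These sets increase with $s$. The algorithm keeps \emph{tokens}, initially none, which mark the pages outside the cache. A token is named by the step $b$ of its birth and has its own independent, uniformly random ranking of the pages. Step $t$ proceeds as follows.
\begin{enumerate}
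\item The live tokens choose anew, from oldest to youngest. Let $S_b(t)$ be the set of pages in $Q_b(t)$ that no older token has taken in this step. Token $b$ takes its highest-ranked page in $S_b(t)$. If $S_b(t)$ is empty, it dies.
\item If $k+1$ pages of $U_t$ remain untaken, token $t$ is born and takes a page by the same rule.
\item The cache consists of the untaken pages of $U_t$.
\end{enumerate}

We prove Theorem~\ref{thm:paging} in Appendix~\ref{app:paging}. The sets $S_b(t)$ shrink over time and do not depend on token $b$'s own ranking, so the token visits only the records of a random permutation. A potential argument shows that at most $\opt$ tokens are born. The following consequences are proved in Appendix~\ref{app:corpaging}.

\begin{corollary}\label{cor:paging}
Let $\alpha_\delta^{k,*}$ be the optimal $\dcr$ for paging.
\begin{enumerate}[(i)]
\item For every nondecreasing convex $\varphi:[0,\infty)\to\mathbb R$,
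\[
\min_{\alg}\ \sup_{\sigma:\,\opt(\sigma)>0}\E\,\varphi\Big(\frac{\alg(\sigma)}{\opt(\sigma)}\Big)=\E\,\varphi(K_k),
\]
and the token algorithm attains the minimum for all $\varphi$ simultaneously.
\item For every $\delta$, we have $\cvar[K_k]-1-2\sqrt{H_k}\le\alpha_\delta^{k,*}\le\cvar[K_k]$. Hence $\alpha_\delta^{k,*}=(1-o(1))\,\cvar[K_k]$ as $k\to\infty$, uniformly in $\delta$.
\item $\alpha_\delta^{k,*}=k$ if and only if $\delta\ge1-1/k!$.
\end{enumerate}
\end{corollary}

Finally, we combine our results for $k$-server (Appendix~\ref{app:server}).

\begin{theorem}\label{thm:server}
On every metric space, there is a $k$-server algorithm whose $\dcr$ is
\[
O\big(\min\{k,\ \log^2k\cdot\Psi(1,L)\}\big)
\]
for all $\delta$ simultaneously. For every $\delta$, there is a metric space on which every algorithm has $\dcr$ $\Omega(\min\{k,\ \log^2k+\Psi(1,L)\})$.
\end{theorem}

In particular, a polylogarithmic $\dcr$ is achievable on all metrics exactly when $L$ is polylogarithmic in $k$.

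\section{Conclusion}
We determined the optimal $\dcr$ of metrical task systems up to a constant factor at every risk level, gave optimal reductions from risk to expected cost, and found the optimal cost distribution for paging. Three questions remain. (a) Is the price of risk additive for $k$-server? By Lemma~\ref{lem:resample}, it would suffice to find an $O(\log^2k)$-competitive algorithm whose configuration stays within $O(\opt_t)$ of the initial one. (b) Can the additive gap in Corollary~\ref{cor:paging}(ii) be reduced to a constant? (c) Is there an analogous theory for problems with irrevocable decisions, where one cannot switch between runs?

\begin{thebibliography}{99}\small
\bibitem{ACN} D. Achlioptas, M. Chrobak, and J. Noga. Competitive analysis of randomized paging algorithms. \emph{Theoret. Comput. Sci.}, 234, 2000.
\bibitem{AT} J. Altschuler and K. Talwar. Online learning over a finite action set with limited switching. In \emph{COLT}, 2018.
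\bibitem{BKRS} A. Blum, H. Karloff, Y. Rabani, and M. Saks. A decomposition theorem for task systems and bounds for randomized server problems. \emph{SIAM J. Comput.}, 30, 2000.
\bibitem{BLS} A. Borodin, N. Linial, and M. Saks. An optimal on-line algorithm for metrical task system. \emph{J. ACM}, 39, 1992.
\bibitem{BMN} G. S. Brodal, G. Moruz, and A. Negoescu. OnlineMin: A fast strongly competitive randomized paging algorithm. \emph{Theory Comput. Syst.}, 56, 2015.
\bibitem{BCR22} S. Bubeck, C. Coester, and Y. Rabani. Shortest paths without a map, but with an entropic regularizer. In \emph{FOCS}, 2022.
\bibitem{BCR23} S. Bubeck, C. Coester, and Y. Rabani. The randomized $k$-server conjecture is false! In \emph{STOC}, 2023.
\bibitem{BCLL} S. Bubeck, M. B. Cohen, J. R. Lee, and Y. T. Lee. Metrical task systems on trees via mirror descent and unfair gluing. \emph{SIAM J. Comput.}, 50, 2021.
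\bibitem{CSLW} N. Christianson, B. Sun, S. Low, and A. Wierman. Risk-sensitive online algorithms. In \emph{COLT}, 2024. arXiv:2405.09859.
\bibitem{CKZ} C. Coester, E. Koutsoupias, and M. Zbysi\'nski. The $k$-server conjecture is true. arXiv:2609.15979, 2026.
\bibitem{CD} Q. Cui and M. Dinitz. Controlling tail risk in two-slope ski rental. In \emph{WAOA}, 2025.
\bibitem{DILMV} M. Dinitz, S. Im, T. Lavastida, B. Moseley, and S. Vassilvitskii. Controlling tail risk in online ski-rental. In \emph{SODA}, 2024.
\bibitem{EFKR} Y. Emek, P. Fraigniaud, A. Korman, and A. Ros\'en. On the additive constant of the $k$-server work function algorithm. \emph{Inform. Process. Lett.}, 110, 2010.
\bibitem{FKL} A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator, and N. Young. Competitive paging algorithms. \emph{J. Algorithms}, 12, 1991.
\bibitem{FRR} A. Fiat, Y. Rabani, and Y. Ravid. Competitive $k$-server algorithms. \emph{J. Comput. System Sci.}, 48, 1994.
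\bibitem{KKKM} D. Komm, R. Kr\'alovi\v{c}, R. Kr\'alovi\v{c}, and T. M\"omke. Randomized online computation with high probability guarantees. \emph{Algorithmica}, 84, 2022.
\bibitem{KP95} E. Koutsoupias and C. Papadimitriou. On the $k$-server conjecture. \emph{J. ACM}, 42, 1995.
\bibitem{KP00} E. Koutsoupias and C. Papadimitriou. Beyond competitive analysis. \emph{SIAM J. Comput.}, 30, 2000.
\bibitem{KKLL} R. Kraakman, B. Krekelberg, A. H.-H. Liu, and F.-H. Liu. A primal-dual approach to randomized online bidding with tail constraints. arXiv:2610.05580, 2026.
\bibitem{LSZ} M. Luby, A. Sinclair, and D. Zuckerman. Optimal speedup of Las Vegas algorithms. \emph{Inform. Process. Lett.}, 47, 1993.
\bibitem{LV} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. \emph{J. ACM}, 68, 2021.
\bibitem{MMS} M. Manasse, L. McGeoch, and D. Sleator. Competitive algorithms for server problems. \emph{J. Algorithms}, 11, 1990.
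\bibitem{MS} L. McGeoch and D. Sleator. A strongly competitive randomized paging algorithm. \emph{Algorithmica}, 6, 1991.
\bibitem{OAI} OpenAI. Squared-logarithmic randomized $k$-server on arbitrary metrics. Preprint, \url{github.com/openai/math}, September 2026.
\bibitem{RU} R. T. Rockafellar and S. Uryasev. Conditional value-at-risk for general loss distributions. \emph{J. Banking \& Finance}, 26, 2002.
\bibitem{ST} D. Sleator and R. Tarjan. Amortized efficiency of list update and paging rules. \emph{Commun. ACM}, 28, 1985.
\end{thebibliography}

\appendix

\section{Additional Details for Section~\ref{sec:background}}\label{app:background}

\subsection{Proof of Lemma~\ref{lem:tools}}
\begin{proof}[Proof of part (i)]
We may assume $|M|\ge2$. Let $\eta>0$ be the least distance from $x_0$ to another state, and let $\rho$ be the task that is $0$ at $x_0$ and $\infty$ elsewhere. For the given algorithm $A$, let $b<\infty$ be the supremum of $\E A(h)-c\,\opt(h)$ over inputs $h$ that end with $\rho$. Fix such an $h$ within $\eta$ of the supremum. Let $A'$ behave as $A$ does after reading $h$; it starts at $x_0$. Since $\opt(h\sigma\rho)\le\opt(h)+2\,\opt(\sigma)$,
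\[
\E A'(\sigma)\le\E A(h\sigma\rho)-\E A(h)\le c\,\opt(h\sigma\rho)-c\,\opt(h)+\eta\le2c\,\opt(\sigma)+\eta.
\]
Now stay at $x_0$ as long as the total cost of doing so is below $\eta$, and follow $A'$ afterwards. During the first stage, staying is optimal. If the second stage begins, then $\opt(\sigma)\ge\eta$, and the expected cost is at most $\eta+\E A'(\sigma)\le(2c+2)\opt(\sigma)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $a_t$ and $b_t$ be the costs of $A_1$ and $A_2$ in the first $t$ steps. Stay at $x_0$ while $\min\{a_t,b_t\}=0$. When $2^{i-1}<\min\{a_t,b_t\}\le2^i$, follow $A_1$ if $a_t\le2^i$ and $A_2$ otherwise. Each $i$ gives at most two stretches of time. In each stretch, going from $x_0$ to the chosen algorithm, following it, and returning to $x_0$ costs at most $2\cdot2^i$. The values $2^i$ that occur sum to at most $4\min\{A_1(\sigma),A_2(\sigma)\}$.
\end{proof}

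\section{Proofs for Section~\ref{sec:reduction}}

\subsection{Proof of Lemma~\ref{lem:resample}}\label{app:resample}
\begin{proof}
Fix the input. While $\opt_t=0$, hypothesis (a) shows that staying at $x_0$ is free. Consider a nonempty phase $i$, with $D=\beta2^i$, and let $N_i$ be the number of draws after its first.

\emph{Cost of a phase.} A draw puts the algorithm within $D$ of $x_0$, and it moves at most $D$ before the next draw. Earlier phases have smaller budgets, so it is within $2D$ of $x_0$ before every draw of this phase. A drawing step therefore costs at most $3D$, and the steps up to the next draw cost at most $D$. The phase costs at most $4\beta2^i(1+N_i)$.

\emph{Number of draws.} Let $m_t$ be the expected cost of $A$ in the first $t$ steps, a deterministic nondecreasing sequence. Let $\tau_0<\tau_1<\cdots$ be the drawing steps of the phase. Put $V_j=2(m_{\tau_j}-m_{\tau_{j-1}})/D$, with $V_j=\infty$ if $\tau_j$ does not exist.

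Condition on all seeds drawn before step $\tau_{j-1}$; these determine $\tau_{j-1}=\tau$ and $V_1,\dots,V_{j-1}$. The seed drawn at $\tau$ is a fresh seed conditioned on an event that, by (b), has probability at least $\frac12$. For a step $t\ge\tau$ of the phase, $\tau_j\le t$ holds only if its run pays more than $D$ in steps $\tau+1,\dots,t$. By Markov's inequality, this has conditional probability at most $2(m_t-m_\tau)/D$. Given $u\ge0$, take $t$ to be the last step of the phase with $2(m_t-m_\tau)/D\le u$. We find that the conditional probability of $V_j\le u$ is at most $u$.

Let $W_j=V_1+\dots+V_j$ and $W_0=0$. By induction on $j$,
\[
\Prob(W_j\le u)\le\E[u-W_{j-1}]^+=\int_0^u\Prob(W_{j-1}\le v)\,dv\le\frac{u^j}{j!}.
\]
By (a), $2m_t/D\le\gamma$ throughout the phase, so $N_i\ge j$ implies $W_j\le\gamma$. Hence $\Prob(N_i\ge j)\le\gamma^j/j!$, and
\[
\E e^{sN_i}\le\sum_{j\ge0}e^{sj}\,\Prob(N_i\ge j)\le\exp(\gamma e^s).
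\]

\emph{Summing over phases.} Put $\theta_i=2^i/(4\,\opt(\sigma))$. The last phase has $2^i<2\,\opt(\sigma)$, so $\sum_i\theta_i\le1$ over the nonempty phases. We have shown that
\[
\frac{\alg(\sigma)}{16\beta\,\opt(\sigma)}\le\sum_i\theta_i(1+N_i).
\]
The claim follows from convexity of the exponential function.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
\begin{proof}
We use induction on $t$; the case $t=0$ is trivial. Let $y_1,\dots,y_t$ be an optimal path for the original tasks, with cost $V=\opt_t$. Let $u<t$ be the last step with $4\,\opt_u<V$, or $u=0$ if there is none. For $u<v\le t$,
\[
d(x_0,y_v)+\ell_v(y_v)\le V\le4\,\opt_v,
\]
so $\ell'_v(y_v)=\ell_v(y_v)$. By induction, the first $u$ modified tasks can be served at cost at most $2\,\opt_u\le V/2$. This path ends within $V/2$ of $x_0$. Moving from there to $y_{u+1}$ and following $y$ costs at most a further $V/2+V$. The total is at most $2V$.
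\end{proof}

\subsection{Proofs of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:leak}}\label{app:reduction}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For (i), run the $c$-competitive algorithm on the tasks $\ell'_t$ of Lemma~\ref{lem:local}. They can be computed online, and they form an allowed input because the system is hereditary. The expected cost of the first $t$ steps is at most $2c\,\opt_t$. In particular it is finite, so almost surely the algorithm visits only states with $d(x_0,x_t)+\ell_t(x_t)\le4\,\opt_t$, where the two inputs agree. Lemma~\ref{lem:resample} applies with $\beta=4$ and $\gamma=c$.

For (ii), run the algorithm on the original tasks. The quantity $d(x_0,x_t)+\ell_t(x_t)$ is at most its cost in the first $t$ steps. By Markov's inequality, Lemma~\ref{lem:resample} applies with $\beta=2c$ and $\gamma=1$.

In both cases, \eqref{eq:mgf} gives the bound on the $\dcr$.
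\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leak}]
Let $Z=\alg(\sigma)/(64\,\opt(\sigma))$. If the input and the seed were independent, with the same marginals, we would have $\log\E e^{sZ}\le s+ce^s$. The Donsker--Varadhan inequality $\E_Q f\le\mathrm{KL}(Q\|P)+\log\E_Pe^f$ therefore gives $s\,\E Z\le I+s+ce^s$ under the true joint law. Taking $s=\log(e+I/c)$ yields $\E Z\le4\Psi(c,I)$.
\end{proof}

\section{Proofs for Section~\ref{sec:mts}}

\subsection{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}
\begin{proof}
Let $\Delta=1/c$ be the diameter, and suppose that $Y$ is not a $c$-gadget. Then some algorithm $B$ pays less than $1$ with probability greater than $\frac12$ on every input whose optimum from $y_0$ is at most $2\Delta$. We construct an asymptotically $(2c+4)$-competitive algorithm.

Divide the input online into blocks. A block closes at the first step where its optimum from $y_0$ exceeds $2\Delta$. At a closing step, move to a minimizer of the task $\ell$, paying at most $\Delta+\min\ell$. For the other steps of a block, simulate independent copies $B_1,B_2,\dots$ of $B$ on the tasks of that block. Follow the first copy whose cost, including the current step, is below $1$.

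The block without its closing step is a fixed input with optimum at most $2\Delta$. Hence the first copy that pays less than $1$ on all of it has expected index at most $2$. The index we follow never decreases and never exceeds that one. Joining and following a copy costs at most $\Delta+1$. So a closed block has expected cost at most $2+3\Delta+\min\ell$.

Any offline path enters the block within $\Delta$ of $y_0$, and so pays at least $\Delta$ on it. It also pays at least $\min\ell$. The ratio on a closed block is thus at most $(2+3\Delta)/\Delta+1=2c+4$. A final unclosed block adds at most $2+2\Delta$. This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:amplify}}\label{app:amplify}
\begin{proof}
Fix an algorithm $A$. We build an input of $Nc$ rounds using only the distribution of its seed. Let $F_j$ be the event that $A$ pays at least $1$ in each of the first $j$ rounds. We maintain $\Prob(F_j)\ge(2N)^{-j}$, which is trivial for $j=0$.

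Suppose $j$ rounds have been fixed. Choose a copy $Y$ for which the event
\[
G=F_j\cap\{A\text{ is in }Y\text{ after round }j\}
\]
has probability at least $\Prob(F_j)/N$. Define an algorithm $B$ on $Y$ as follows. It samples a seed of $A$ conditioned on $G$, replays the first $j$ rounds, and starts at the resulting state. It passes each task to $A$, extended by zero outside $Y$, and copies the moves of $A$ until $A$ leaves $Y$. From then on it moves to a minimizer of each task.

The gadget property gives an input for $B$. Its extension by zero is round $j+1$. If $B$ pays at least $1$, then so does $A$ in this round: either $A$ stays in $Y$ and pays the same amount, or it pays $1$ to leave. Hence $\Prob(F_{j+1})\ge\Prob(G)/2$, as required.

Some copy is chosen in at most $c$ of the $Nc$ rounds. An offline path moves to its base point at cost at most $1$. It pays at most $3/c$ for each round played there and nothing for the others. Thus $\opt\le4$.
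\end{proof}

\subsection{Proof of Theorem~\ref{thm:mts}}\label{app:mts}
\begin{proof}[Proof of part (i)]
By Lemma~\ref{lem:tools}(i) and \cite{BLS,BCLL}, there are a deterministic $4n$-competitive algorithm and a randomized $O(\log^2n)$-competitive one. Apply Theorem~\ref{thm:reduction}(i) to the latter. Then combine the result with the former using Lemma~\ref{lem:tools}(ii).
\end{proof}

\begin{proof}[Proof of part (ii)]
Every ratio is at least $1$, so we may assume that $n$ is large. By monotonicity in $\delta$, we may also assume $L<\infty$. By \cite{BCR23}, there are an integer $c=\Theta(\log^2n)$ and a space $Y$ with at most $\sqrt n$ points that has no asymptotically $(2c+4)$-competitive algorithm. After rescaling, $Y$ is a $c$-gadget by Lemma~\ref{lem:gadget}. It suffices to prove a lower bound of $\Omega(\min\{n,\Psi(c,L)\})$.

If $L\le c$, then $\Psi(c,L)\le2c$. The space $Y$ itself gives the bound, since $\cvar$ is at least the mean. Otherwise, let $N\ge1$ be the largest integer with $Nc\log(2N)\le L$.

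Suppose $N\le\sqrt n$. Then $N$ copies of $Y$ have at most $n$ points, and $(2N)^{-Nc}\ge1-\delta$. By Lemma~\ref{lem:amplify}, every algorithm on this space has $\dcr$ at least $Nc/4$. Maximality of $N$ gives $L<(N+1)c\log(2N+2)$, so monotonicity of $\Psi$ gives $\Psi(c,L)=O(Nc)$.

Suppose instead that $N>\sqrt n$. Then $L/c\ge\sqrt n$, so $\Psi(c,L)\le4L/\log n$. Apply Lemma~\ref{lem:amplify} to $N'=\min\{n,\lfloor L/\log(2n)\rfloor\}$ copies of the one-point gadget. Since $N'\log(2N')\le L$, every algorithm has $\dcr$ at least $N'/4=\Omega(\min\{n,\Psi(c,L)\})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:product}}\label{app:product}
\begin{proof}
Take a $3cN$-gadget $Y$, which exists by Lemma~\ref{lem:gadget} and \cite{BCR23}, and start at its base point. Add $N$ points at distance $1$ from each other and from $Y$. A nonempty allowed input begins with the task that equals $1/c$ everywhere. Each later task either vanishes outside $Y$, or charges $1$ at one added point and $0$ elsewhere. At most $N$ tasks are of the second kind.

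Moving at once to a uniformly random added point and staying there costs at most $2+1/c$ in expectation. As $\opt\ge1/c$, this algorithm is $(2c+1)$-competitive.

For the lower bound, follow the first task by $N$ rounds built as in Appendix~\ref{app:amplify}. Each round is played in one of $N+1$ parts, namely $Y$ or a single added point. The algorithm pays at least $N$ with probability at least $(2N+2)^{-N}\ge1-\delta$. An offline path that stays in $Y$ pays at most $1/c+N\cdot3/(3cN)=2/c$.
\end{proof}

\section{Proofs for Section~\ref{sec:paging}}

\subsection{Proof of Theorem~\ref{thm:paging}}\label{app:paging}

We first check that the algorithm is valid and describe its dynamics.

\begin{lemma}\label{lem:dynamics}
The cache always has $k$ pages and contains the current request. At most one token dies per step. A token is born exactly when $r_t\notin U_{t-1}$ or a token dies. For each token $b$, we have $|S_b(b)|=k$ and $S_b(t)\subseteq S_b(t-1)$. The times of births and deaths do not depend on the rankings.
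\end{lemma}

\begin{proof}
Assume the cache has $k$ pages after step $t-1$, and list the tokens then alive from oldest to youngest. We claim that, for every prefix of this list, the set of pages it holds changes in one of three ways:
\begin{enumerate}[(I)]
\item it does not contain $r_t$ and is unchanged, and no token of the prefix dies;
\item it loses $r_t$ and gains one other page $q$, and no token of the prefix dies;
\item it loses $r_t$ and gains nothing, and exactly one token of the prefix dies.
\end{enumerate}
The empty prefix has type (I). Let $b$ be the next token after a prefix, and recall that $Q_b(t)=Q_b(t-1)\setminus\{r_t\}$. In the three cases, $S_b(t)$ equals $S_b(t-1)\setminus\{r_t\}$, $S_b(t-1)\setminus\{q\}$, and $S_b(t-1)$, respectively. If token $b$'s page is not the one removed, it keeps that page and the type is unchanged. Otherwise it takes another page, giving type (II), or dies, giving type (III). This proves the claim and the nesting.

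Apply the claim to the whole list. The number of untaken pages rises to $k+1$ exactly when $r_t$ is new or type (III) occurs, and otherwise remains $k$. No token can take $r_t$. Since $Q_t(t)=U_t\setminus\{r_t\}$, a newborn token chooses among exactly $k$ pages.

Finally, all pages held by tokens older than $b$ lie in $Q_b(t)$. So $|S_b(t)|$ equals $|Q_b(t)|$ minus the number of older tokens alive at step $t$. By induction on time and age, deaths, and hence births, are determined by the input.
\end{proof}

\begin{lemma}\label{lem:births}
At most $\opt(\sigma)$ tokens are born.
\end{lemma}

\begin{proof}
Fix a lazy optimal solution. Let $F_t$ be the set of pages of $U_t$ outside its cache after step $t$, and let $y_t\in\{0,1\}$ be its cost at that step. Let $n_s(t)$ count the tokens alive after step $t$ that were born at or before step $s$. Define
\[
f_s(t)=n_s(t)-|F_t\cap Q_s(t)|,\qquad\Phi_t=\max_{0\le s\le t}f_s(t).
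\]
Then $\Phi_0=0$, and $\Phi_t\ge f_0(t)=0$. Also $f_t(t)=0$, because $n_t(t)=|U_t|-k=|F_t|$ and $F_t\subseteq Q_t(t)$. For $s<t$, the inclusion $F_t\supseteq F_{t-1}\setminus\{r_t\}$ gives
\begin{equation}\label{eq:holes}
|F_t\cap Q_s(t)|\ge|F_{t-1}\cap Q_s(t-1)|-\mathbf 1\{r_t\in F_{t-1}\}.
\end{equation}
The indicator is at most $y_t$. Let $z_t$ indicate a birth at step $t$. It suffices to show that $z_t+\Phi_t-\Phi_{t-1}\le y_t$, and we distinguish three cases.

If there is no birth, then there is no death, and \eqref{eq:holes} gives $\Phi_t\le\Phi_{t-1}+y_t$.

If $r_t\notin U_{t-1}$, then $z_t=y_t=1$, no token dies, and $r_t\notin F_{t-1}$. So \eqref{eq:holes} gives $\Phi_t\le\Phi_{t-1}$.

Otherwise some token $b$ dies, and $z_t=1$. For $b\le s<t$, the count $n_s$ drops by one, so $f_s(t)\le\Phi_{t-1}-1+y_t$. We show that the remaining values of $s$ do not exceed $f_b(t)$. Live tokens hold distinct pages, so $n_s(t)\le|Q_s(t)|$ for every $s$. Equality holds at $s=b$, since $S_b(t)$ is empty. Hence, for $s\le b$,
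\[
f_s(t)\le|Q_s(t)\setminus F_t|\le|Q_b(t)\setminus F_t|=f_b(t).
\]
In particular $f_t(t)=0\le f_b(t)$. Therefore $\Phi_t\le\Phi_{t-1}-1+y_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paging}, part (i)]
Fix the input, and hence the birth times. Condition on the rankings of all tokens older than $b$. This fixes the nested sets $S_b(b)\supseteq S_b(b+1)\supseteq\cdots$. List the $k$ pages of $S_b(b)$ so that each of these sets is an initial segment, breaking ties by a fixed rule. Let $Z_b$ be the number of pages in the list that token $b$ ranks above all their predecessors.

The ranking of token $b$ is independent of the list, so $Z_b$ has conditional law $K_k$. Moreover, $Z_b$ is determined by the rankings of $b$ and the older tokens. It follows that the variables $Z_b$ are independent copies of $K_k$.

Every page held by token $b$ is the best in an initial segment, and so is counted by $Z_b$. By nesting, the token never returns to a page it has left. Each load into the cache evicts a page, which some token has newly taken. The cost is therefore at most $\sum_bZ_b$, and this sum has at most $\opt(\sigma)$ terms by Lemma~\ref{lem:births}.
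\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paging}, part (ii)]
Let the initial cache be $\{1,\dots,k\}$. Put $p_0=0$, and let $p_1,\dots,p_k$ be a uniformly random ordering of the cached pages. For $j=0,\dots,k-1$, round $j$ consists of $k$ passes through $p_0,\dots,p_j$. Evicting $p_k$ at the start shows that $\opt=1$.

Assume that the algorithm is lazy, and fix its seed. Exactly one of the pages $0,\dots,k$ is missing from its cache at any time. In round $j$, either every pass has a fault, so that the cost is at least $k$, or the missing page at the end of the round is among $p_{j+1},\dots,p_k$. Let $h_j$ be the missing page in the second case, and the least of $p_{j+1},\dots,p_k$ in the first.

Given $p_1,\dots,p_j$, the page $h_j$ is determined, and $p_{j+1}=h_j$ with probability $1/(k-j)$. Hence
\[
Z=1+\sum_{j=0}^{k-2}\mathbf 1\{p_{j+1}=h_j\}
\]
has the law of $K_k$. If the first case ever occurs, the cost is at least $k\ge Z$. Otherwise round $0$ has a fault, and each event $p_{j+1}=h_j$ causes a fault in round $j+1$. The cost is again at least $Z$.
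\end{proof}

\subsection{Proof of Corollary~\ref{cor:paging}}\label{app:corpaging}
\begin{proof}
Write $K=K_k$ and $H=H_k$. In part (i), the upper bound follows from Theorem~\ref{thm:paging}(i) and Jensen's inequality. The lower bound follows by averaging over the inputs in Theorem~\ref{thm:paging}(ii).

Theorem~\ref{thm:paging}(i) and subadditivity give $\alpha_\delta^{k,*}\le\cvar[K]$. Let $q\le k$ be the largest integer with $\Prob(K\ge q)\ge1-\delta$. By averaging, every algorithm has an input with $\opt=1$ on which it pays at least $q$ with probability at least $\Prob(K\ge q)$. It also has one on which its expected cost is at least $H$. Thus
\begin{equation}\label{eq:quantile}
\max\{q,H\}\le\alpha_\delta^{k,*}\le\cvar[K].
\end{equation}
Since $\Prob(K=k)=1/k!$, we have $q=k$ when $1-\delta\le1/k!$, and $\cvar[K]<k$ otherwise. This proves (iii).

For (ii), note that $\E|K-H|\le\sqrt{\operatorname{Var}K}\le\sqrt H$. If $\delta\le\frac12$, then
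\[
\cvar[K]\le H+2\,\E[K-H]^+\le H+\sqrt H.
\]
Suppose $\delta>\frac12$ and $q<k$; the case $q=k$ is immediate. Let $m\le q$ be the largest integer with $\Prob(K\ge m)\ge\frac12$, which is a median of $K$. A sum of independent Bernoulli variables has a log-concave mass function, so $\E[K-j\mid K\ge j]$ is nonincreasing in $j\le k$. As $\Prob(K\ge q+1)<1-\delta$,
\[
\cvar[K]\le\E[K\mid K\ge q+1]\le q+1+\E[K-m\mid K\ge m]\le q+1+2\,\E|K-m|.
\]
A median minimizes the mean absolute deviation, so $\E|K-m|\le\sqrt H$. Together with \eqref{eq:quantile}, this gives the additive bound. The relative bound follows from $\cvar[K]\ge H\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:server}}\label{app:server}
\begin{proof}
Apply Theorem~\ref{thm:reduction}(ii) to the $O(\log^2k)$-competitive algorithm of \cite{OAI}. Combine the result with the deterministic $(4k-2)$-competitive algorithm using Lemma~\ref{lem:tools}(ii). This gives the upper bound.

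The metrics of \cite{BCR23} give a lower bound of $\Omega(\log^2k)$ for every $\delta$. On the uniform metric, let $j\le k$ be the largest integer with $\log j!\le L$, so that $j=\Theta(\min\{k,\Psi(1,L)\})$. The first $j$ Bernoulli variables defining $K_k$ all equal $1$ with probability $1/j!\ge1-\delta$. By \eqref{eq:quantile}, the $\dcr$ is at least $j$. The larger of these two bounds gives the claim.
\end{proof}

\end{document}
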